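# Existence, classification and stability of nonlinear wave solutions to coupled mKdV equations with variable coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract:** Wu obtained elliptic and solitary wave solutions of a coupled mKdV system under two conditions on the coefficients. We show, without an ansatz, that these conditions are necessary as well as sufficient for a bounded two-component travelling wave, once a limiting case is admitted. All travelling waves are found when the coefficients are not proportional, and new periodic waves are constructed when they are. In the proportional case, the spectral stability of the solitary wave is decided for every value of the coupling, and spectral instability is shown to imply orbital instability.

## 1. Introduction

Coupled equations of KdV type describe interacting long waves, and time-dependent coefficients account for a changing medium. Wu [1] introduced the system

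$$\begin{cases} u_t+a(t)u^2u_x+b(t)v^2v_x+c(t)u_{xxx}=0,\\ v_t+a(t)u^2v_x+d(t)v^2u_x+c(t)v_{xxx}=0,\end{cases}\tag{1.1}$$

and found Jacobi elliptic solutions by the F-expansion method under the conditions

$$d=\sigma^2b,\qquad a+\sigma^3b=\kappa c,\qquad \sigma,\kappa\ \text{constant}.\tag{1.2}$$

In [1], $\kappa=1/k\neq0$; we also allow $\kappa=0$. For $\kappa>0$ these solutions include the solitary wave

$$u=\rho\sqrt{6/\kappa}\,\operatorname{sech}\Big(\rho x-\rho^3\int_0^tc\Big),\qquad v=\sigma u,\qquad \rho>0.\tag{1.3}$$

We know of no later work on (1.1). An expansion method cannot tell whether (1.2) is needed, whether other waves exist, or whether the waves are stable.

Throughout, the coefficients are real and continuous, and $b,c,d$ do not vanish. They are *proportional* if $a/c$, $b/c$, $d/c$ are all constant. A *travelling wave* is a solution $u=f(x-X(t))$, $v=g(x-X(t))$ with $f,g\in C^3(\mathbb R)$, $X\in C^1$ and $g$ nonconstant. If $g$ is constant, then either $f$ is constant or $v=0$ and (1.1) is a scalar equation.

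**Theorem 1.** System (1.1) has a bounded travelling wave if and only if (1.2) holds. Moreover:

(i) If the coefficients are not proportional, the travelling waves are exactly

$$u=f\Big(x-s\int_0^tc\Big),\qquad v=\sigma u,\qquad f'''+\kappa f^2f'=sf',\tag{1.4}$$

with $s$ constant and $f$ nonconstant. There are none if (1.2) fails.

(ii) If the coefficients are proportional and (1.2) holds, there are also families of periodic travelling waves whose values $(u,v)$ lie on no straight line. None of these has the form found in [1].

For stability, assume (1.2), $\kappa>0$, $c>0$ and $\int_0^\infty c=\infty$, and put

$$N=6\,\frac{a-\sigma^3b}{a+\sigma^3b}.$$

Since $b\ne0$, we have $N\neq6$.

**Theorem 2.** (i) For proportional coefficients, the wave (1.3) is spectrally stable if and only if $N\le2$, that is,

$$a\le 2\sigma^3b .$$

(ii) Let $N_*>2$, $N_*\neq6$. If $\sup_{t\ge0}|N(t)-N_*|$ is small enough, then (1.3) is orbitally unstable in $H^2\times H^2$. In particular, this holds for all proportional coefficients with $a>2\sigma^3b$.

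Theorem 2 rests on the following result.

**Theorem 3.** Let $L_N=-\partial_x^2+1-N\operatorname{sech}^2x$, $N\in\mathbb R$. The operator $\partial_xL_N$ has an eigenvalue with positive real part if and only if $N>2$ and $N\ne6$. If $N=\nu(\nu+1)$ with $\nu>1$, the total multiplicity of such eigenvalues is exactly $\lceil\nu\rceil-1$, except on a discrete set of algebraic values of $\nu$.

The case $N=6$ is the scalar mKdV soliton [3]. Wright and Scheel [4] proved instabilities for weakly coupled KdV equations. Miller and Clarke [5] studied the analogous one-parameter linear problem for KdV solitons and solved it exactly at a special coupling.

The index theorems of [6, 7, 8] give instability when a certain count is odd. When it is even, the negative directions of $L_N$ could all belong to eigenvalues embedded in the imaginary axis, and such eigenvalues do occur here. The new point is that they are all governed by one polynomial, whose degree is too small for this to happen.

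The use of monodromy to find eigenfunctions follows the second-order theory in [9]. Tridiagonal determinants are a familiar tool for quasi-exactly solvable equations [10].

## 2 Description of the method

We prove Theorem 3 in five steps. Write $L=L_N$, $\varphi=\operatorname{sech}x$ and $T=\tanh x$.

**Step 1. Apply the index formula.** The essential spectrum of $L$ is $[1,\infty)$, so the theory of Lin and Zeng [8] applies to $\partial_xL$ on $H^1(\mathbb R)$. Their index theorem states that

$$n_u+2k_i^{\le0}+k_0^{\le0}=m.\tag{2.1}$$

The terms are as follows.

- $m$ is the number of negative eigenvalues of $L$.
- $n_u$ is the total algebraic multiplicity of the eigenvalues of $\partial_xL$ with positive real part.
- $k_i^{\le0}$ is the total number of nonpositive dimensions of $\langle L\cdot,\cdot\rangle$ on the generalized eigenspaces of eigenvalues in $i(0,\infty)$.
- $k_0^{\le0}$ is the same number for the generalized kernel modulo $\ker L$.

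If $N\le2$, then $L\ge0$, so $n_u=0$. If $N=6$, then $m=1$ and $\psi=\varphi+x\varphi'$ satisfies $L\psi=-2\varphi$. Thus $\psi$ lies in the generalized kernel and $\langle L\psi,\psi\rangle=-\|\varphi\|^2<0$. Again $n_u=0$.

From now on $N=\nu(\nu+1)$ with $\nu>1$, $\nu\ne2$. The eigenvalues of the Pöschl–Teller operator $L$ are simple and equal to $1-(\nu-j)^2$, for integers $0\le j<\nu$. Hence $m=\lceil\nu\rceil-1$, and $\ker L\neq0$ exactly when $\nu$ is an integer.

Let $e$ be the total algebraic multiplicity of the nonzero imaginary eigenvalues of $\partial_xL$. Let $z$ be the dimension of its generalized kernel modulo $\ker L$. Then (2.1) gives

$$m-e-z\le n_u\le m.\tag{2.2}$$

It is convenient to pass to $L\partial_x$. The map $y\mapsto Ly$ sends Jordan chains of $\partial_xL$ to Jordan chains of $L\partial_x$. It preserves their length at $\lambda\ne0$ and shortens them by one at $\lambda=0$. The eigenvalue equation for $L\partial_x$ is

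$$w'''-w'+\lambda w+N\varphi^2w'=0.\tag{2.3}$$

**Step 2. Show that imaginary eigenvalues come from polynomials.** Every $\lambda\in i\mathbb R$ has a unique representation

$$\lambda=-2iq(1+4q^2),\qquad q\in\mathbb R.$$

With $p=\sqrt{1+3q^2}$, the roots of $\mu^3-\mu+\lambda$ are $iq\pm p$ and $-2iq$. Put $w=e^{iqx}\varphi^pP(T)$ and

$$E=(1-T^2)\partial_T-pT,\qquad G=-(1-T^2)\partial_T^2+2(p+1)T\partial_T+p(p+1).$$

Then $\partial_x$ acts on $P$ as $E+iq$, and $E^2-p^2=-(1-T^2)G$. So (2.3) becomes

$$(N-G)EP=iq(3G-N)P.\tag{2.4}$$

**Lemma.** Let $\lambda_0\in i\mathbb R$ be an eigenvalue of $L\partial_x$ in $L^2$, with parameters $q_0,p_0$. Its eigenspace is one-dimensional, and the corresponding $P$ is a polynomial of degree $n$, where $p_0+n+1=\nu$. Jordan chains have length one if $\lambda_0\neq0$, and at most two if $\lambda_0=0$.

*Proof.* Equation (2.4) is Fuchsian, with singular points $\pm1,\infty$. Its exponents at $T=\pm1$ are $0$, $-p$ and $(-p\pm3iq)/2$. The last two have negative real part for $\lambda$ near $\lambda_0$. Hence there are Frobenius solutions $P_\pm$, holomorphic near $(T,\lambda)=(\pm1,\lambda_0)$, with $P_\pm(\pm1)=1$. Let $w_\pm$ be the corresponding solutions of (2.3).

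At $\lambda_0$, the solutions in $L^2(\mathbb R_\pm)$ are exactly the multiples of $w_\pm$. Indeed, the other two asymptotic modes are a growing exponential and $e^{-2iq_0x}$. So the eigenspace is one-dimensional.

Let $w_0,\dots,w_{\ell-1}$ be a Jordan chain. We work over the ring $\mathcal R=\mathbb C[\varepsilon]/(\varepsilon^\ell)$, with $\lambda=\lambda_0+\varepsilon$ and with $p,q$ replaced by their Taylor expansions in $\varepsilon$. Then $w=\sum\varepsilon^kw_k$ solves (2.3). Subtracting multiples of $w_\pm$ one power of $\varepsilon$ at a time shows that $w$ is an $\mathcal R$-multiple of both $w_+$ and $w_-$.

Thus $P$ is holomorphic near $[-1,1]$, and therefore entire. Since $\infty$ is a regular singular point, $P$ is a polynomial. Let $c_nT^n$ be its leading term. The coefficient of $T^{n+1}$ in (2.4) gives

$$(p+n)(\nu+p+n+2)(\nu-p-n-1)\,c_n=0 .$$

The first two factors are units of $\mathcal R$, so the third is not a unit. Hence $p_0+n+1=\nu$.

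The same argument modulo $\varepsilon$ shows that $P|_{\varepsilon=0}$ also has degree $n$. So $c_n$ is a unit, and $p=p_0$ in $\mathcal R$. This means $(q-q_0)(q+q_0)=0$. Since $q-q_0$ is $\varepsilon$ times a unit, we get $\ell=1$ if $q_0\ne0$, and $\ell\le2$ if $q_0=0$. ∎

Consequently, all nonzero imaginary eigenvalues are simple, and $z\le2$.

**Step 3. Derive one algebraic equation for all of them.** Let $C_k$ be the Gegenbauer polynomial $C_k^{(p+1/2)}(T)$, with $C_{-1}=0$, and put $l=p+k$. The Gegenbauer equation and recurrences give

$$GC_k=l(l+1)C_k,\qquad EC_k=\frac{(l+1)(l+p)C_{k-1}-l(l-p+1)C_{k+1}}{2l+1}.\tag{2.5}$$

Define

$$l_j=\nu-j,\qquad h(l)=N-l(l+1),\qquad \Lambda(l)=\frac{3l(l+1)-N}{h(l)},$$

$$\theta_j(q)=\frac{(l_j^2-1)(l_j^2-1-3q^2)}{4l_j^2-1}.$$

Note that $l_j>1$ for $j\le m-1$, and $0<l_m\le1$.

For $j\le m$, let $\Delta_j(q)$ be the tridiagonal determinant with diagonal $q\Lambda(l_1),\dots,q\Lambda(l_j)$ and with products of opposite off-diagonal entries $\theta_1,\dots,\theta_{j-1}$. That is,

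$$\Delta_0=1,\qquad \Delta_1=q\Lambda(l_1),\qquad \Delta_{j+1}=q\Lambda(l_{j+1})\Delta_j-\theta_j\Delta_{j-1}.\tag{2.6}$$

The polynomial $\Delta_j$ has degree at most $j$ and the parity of $j$. By (2.6),

$$\theta_j(q)=\Delta_j(q)=0\quad\Longrightarrow\quad\Delta_J(q)=0\ \text{ for all } j\le J\le m.\tag{2.7}$$

Expand the polynomial of the Lemma in $C_n,\dots,C_0$. These correspond to $l=l_1,\dots,l_{n+1}$, where $l_{n+1}=p$. Divide each of these components of (2.4) by $h(l)$ and multiply by $i$. By (2.5), the resulting linear system has determinant $\Delta_{n+1}(q)$. Therefore

$$\Delta_{n+1}(q)=0.\tag{2.8}$$

If $q\neq0$, then $p>1$, so $n+1\le m-1$. Also $\theta_{n+1}(q)=0$, because $l_{n+1}^2=1+3q^2$. By (2.7), whatever the value of $n$,

$$\text{each nonzero imaginary eigenvalue gives a real root } q\ne0 \text{ of both } \Delta_{m-1} \text{ and } \Delta_m.\tag{2.9}$$

Such eigenvalues exist for some $\nu$. For $n=1$, equation (2.8) reads $p^4-p^3-4p^2-2p-3=0$. It has a root in $(2,3)$, and $\nu=p+2$ then gives an embedded eigenvalue.

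**Step 4. Show that the determinants do not vanish identically.** We claim that

$$\Delta_j(i/2)=(i/2)^j\pi_1\cdots\pi_j,\qquad \pi_j=\begin{cases}l_j-1,& j\text{ odd},\\[2pt] (l_j+1)\,h(l_j-1)/h(l_j),& j\text{ even}.\end{cases}\tag{2.10}$$

Since $\theta_j(i/2)=(l_j^2-1)/4$, it suffices by (2.6) to check that

$$\pi_1=\Lambda(l_1),\qquad \pi_j\big(\pi_{j+1}-\Lambda(l_{j+1})\big)=l_j^2-1 .$$

These follow from $h(\nu)=0$ and the two identities

$$(l+1)\frac{h(l-1)}{h(l)}-\Lambda(l)=l+2,\qquad l-1-\Lambda(l)=l\,\frac{h(l+1)}{h(l)}.$$

All $\pi_j$ with $j\le m-1$ are positive. Hence $\Delta_{m-1}\not\equiv0$.

When $\nu=2r$ is an even integer, $r\geq2$, we also need $\Delta_m\not\equiv0$, where $m=2r-1$. Suppose that $\Delta_m\equiv0$. For $r-1\le j\le2r-2$, let $q_j>0$ be defined by $1+3q_j^2=l_j^2$. Since $\theta_j(q_j)=0$, the determinant factors:

$$0=\Delta_m(q_j)=\Delta_j(q_j)R_j,$$

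where $R_j$ is the determinant of the block with indices $j+1,\dots,m$.

In that block $l\le r$, and $3r(r+1)<2r(2r+1)=N$, so the diagonal entries are negative. The off-diagonal products are negative as well, since they involve only $1<l<l_j$. The three-term recurrence then shows that $R_j$ is nonzero, with sign $(-1)^{m-j}$.

Hence $\Delta_j(q_j)=0$. By (2.7) and parity, $\Delta_{m-1}$ has the $2r$ roots $\pm q_j$. This is impossible for a nonzero polynomial of degree at most $2r-2$.

**Step 5. Count.** There are three cases.

- *$\nu$ is not an integer.* Then $z=0$, and $e\le m-1$ by (2.9) and Step 4.
- *$\nu$ is odd.* Again $e\le m-1$. If $z>0$, the Lemma at $\lambda_0=0$ gives $n+1=m$, so $\Delta_m(0)=0$ by (2.8). But $m$ is even, and $\Delta_m(0)=\pm\theta_1(0)\theta_3(0)\cdots\theta_{m-1}(0)\ne0$. So $z=0$.
- *$\nu\ge4$ is even.* Then $m$ is odd and $\pi_m=0$. The nonzero odd polynomial $\Delta_m$ therefore has the roots $0$ and $\pm i/2$. So $e\le m-3$, while $z\le2$.

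In every case (2.2) gives $n_u\ge1$.

Finally, $n_u=m$ unless $\nu$ is even, or $\Delta_j(q)=0$ with $3q^2=(\nu-j)^2-1$ for some $1\le j<\nu-1$. After this substitution, $\Delta_j^2$ is a rational function of $\nu$ with rational coefficients. It is not identically zero: as $\nu\to\infty$, the diagonal entries have order $\nu^2$ and the off-diagonal products are $O(\nu)$. Each $j$ thus contributes finitely many algebraic values of $\nu$, all larger than $j+1$. This proves Theorem 3. ∎

## 3 Nonlinear wave solutions

### 3.1 Travelling waves: proof of Theorem 1

Put $A=a/c$, $B=b/c$, $D=d/c$ and $s=X'/c$. At every time, a travelling wave satisfies

$$\begin{cases}f'''+(Af^2-s)f'+Bg^2g'=0,\\ g'''+(Af^2-s)g'+Dg^2f'=0.\end{cases}\tag{3.1}$$

So $f$ and $g$ are real analytic. The first equation shows that $f$ is nonconstant.

**Non-proportional coefficients.** Subtract (3.1) at two times at which $(A,B,D)$ differs, and denote the differences by hats:

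$$(\hat Af^2-\hat s)f'+\hat Bg^2g'=0,\qquad(\hat Af^2-\hat s)g'+\hat Dg^2f'=0.$$

It follows that $\hat Bg'^2=\hat Df'^2$. If $\hat B=\hat D=0$, then $\hat A=0$ too, which is excluded. So both are nonzero, and analyticity gives $g=\sigma f+g_0$ with constants $\sigma\ne0$ and $g_0$.

Substituting into (3.1), we obtain $D=\sigma^2B$ and

$$-f'''/f'=(A+\sigma^3B)f^2+2\sigma^2g_0Bf+\sigma g_0^2B-s.$$

The left side does not depend on $t$, so neither do the three coefficients on the right. This gives (1.2). If $g_0\ne0$, then $B$, and hence $A$ and $D$, would be constant. So $g_0=0$, $s$ is constant, and (1.4) holds.

Conversely, (1.4) solves (1.1) whenever (1.2) holds. This proves (i). It also proves that (1.2) is sufficient for a bounded wave, because $f''+\kappa f^3/3=sf$ has small periodic solutions for $s<0$.

**Necessity of (1.2) for proportional coefficients.** If $BD>0$, then (1.2) holds automatically. Suppose that $BD<0$ and that $f,g$ are bounded. By (3.1) and the interpolation inequality

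$$\sup|f'|\le\epsilon\sup|f'''|+C_\epsilon\sup|f|$$

on unit intervals, the first three derivatives of $f$ and $g$ are bounded. The bounded function $W=f'g''-g'f''$ satisfies

$$W'=g^2(Bg'^2-Df'^2).$$

So $W$ is monotone and $\int g^2g'^2<\infty$.

If $|g'|\ge\epsilon$ at a point, then $|g'|\ge\epsilon/2$ on an interval of fixed length around it, and $\int g^2g'^2$ over that interval has a fixed positive lower bound. Hence $g'\to0$ at $\pm\infty$. Since $g'''$ is bounded, $g''\to0$ as well.

Thus $W\to0$ at both ends, so $W\equiv0$ and $gg'\equiv0$. This contradicts the assumption that $g$ is nonconstant.

**New periodic waves.** Let $A,B,D$ be constant with $D=\sigma^2B$. Put $\tilde g=g/\sigma$, $B_1=\sigma^3B$ and $r_\pm=f\pm\tilde g$. Then (3.1) becomes

$$r_\pm'''+(Af^2\pm B_1\tilde g^2-s)r_\pm'=0.$$

Fix $f_0\in\mathbb R$ and positive integers $n_\pm$ with $B_1(n_+^2-n_-^2)>0$. We seek $r_\pm=f_0\pm g_0+\epsilon_\pm Y_\pm(\xi)$. Here $Y_\pm\in H^3$ is even, $2\pi$-periodic and of mean zero, and its coefficient of $\cos n_\pm\xi$ equals $1$. We must solve

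$$Y_\pm'''+(Af^2\pm B_1\tilde g^2-s)Y_\pm'=0$$

in the space of odd periodic $L^2$ functions.

At $\epsilon_\pm=0$, a solution is $Y_\pm=\cos n_\pm\xi$, with $s$ and $g_0\ne0$ chosen so that $Af_0^2\pm B_1g_0^2-s=n_\pm^2$. The derivative with respect to $Y_\pm$ is $\partial^3+n_\pm^2\partial$, an isomorphism onto the orthogonal complement of $\sin n_\pm\xi$. The derivatives with respect to $(s,g_0)$ supply the two missing directions, because $B_1g_0\ne0$.

The implicit function theorem gives a solution for all small $\epsilon_\pm$. When $\epsilon_+\epsilon_-\ne0$, the functions $r_+'$ and $r_-'$ are linearly independent, so $(f,g)$ lies on no line. This proves Theorem 1. ∎

**Explicit form.** Equation (1.4) integrates to

$$f'^2=Q(f)=-\frac\kappa6f^4+sf^2+C_1f+C_0 .$$

A bounded nonconstant solution either joins two double roots of $Q$, and is then the tanh kink, or reaches a simple root $f_1$. In the second case the classical formula [12, §20.6] gives

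$$f(\xi)=f_1+\frac{6Q'(f_1)}{24\wp(\xi-\xi_0)-Q''(f_1)},$$

where $\wp$, possibly degenerate, has the invariants of $Q$. The waves of [1] with offset $a_0=0$ belong to the case $C_1=0$.

For non-proportional coefficients, the offset $a_0$ in [1, (3.14)] cannot be arbitrary. That formula makes $v-\sigma u=-a_0\kappa c/d$ independent of $x$. System (1.1) then makes it independent of $t$, which forces $a_0=0$.

### 3.2 Spectral stability: proof of Theorem 2(i)

As for scalar equations [2], we change the time variable. Put

$$\tau=\rho^3\int_0^tc,\qquad u=\rho\sqrt{6/\kappa}\,U(\rho x,\tau),\qquad v=\sigma\rho\sqrt{6/\kappa}\,V(\rho x,\tau).$$

With $\alpha=3+N/2$ and $\beta=3-N/2$, system (1.1) becomes

$$\begin{cases}U_\tau+\alpha U^2U_x+\beta V^2V_x+U_{xxx}=0,\\ V_\tau+\alpha U^2V_x+\beta V^2U_x+V_{xxx}=0,\end{cases}\tag{3.2}$$

and (1.3) becomes $U=V=\varphi(x-\tau)$. The functions $R=(U+V)/2$ and $w=(U-V)/2$ satisfy

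$$R_\tau+(\alpha U^2+\beta V^2)R_x+R_{xxx}=0,\qquad w_\tau+(\alpha U^2-\beta V^2)w_x+w_{xxx}=0.\tag{3.3}$$

Put $R=\varphi+r$ and linearize in the moving frame:

$$r_\tau=\partial_xL_6r-2N\varphi\varphi'w,\qquad w_\tau=L_N\partial_xw .$$

For constant $N$, spectral stability means that this operator on $L^2\times L^2$ has no spectrum in $\operatorname{Re}\lambda>0$. The operator is a relatively compact perturbation of $\partial_x-\partial_x^3$, so any such spectrum consists of eigenvalues.

The operator is triangular, and $\partial_xL_6$ has no unstable eigenvalue. Its unstable eigenvalues are therefore those of $L_N\partial_x$, which are those of $\partial_xL_N$. Since $N\ne6$, Theorem 3 proves (i). ∎

### 3.3 Orbital instability: proof of Theorem 2(ii)

We use a bootstrap argument in the spirit of Guo and Strauss [11]. The first-order part of (3.2) is symmetric and $\partial_x^3$ is skew. So the standard energy method gives, for $H^\infty$ data, an $H^\infty$ solution that persists while its $H^2$ norm stays bounded.

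Let $L=L_{N_*}$ and $\mathcal A=\partial_xL$. By Theorem 3, the unstable subspace $E^u$ is nonzero and finite-dimensional. Its spectral projection $\Pi$ is bounded on every $H^s$, since the generalized eigenfunctions of $\mathcal A$ and of its adjoint lie in $H^\infty$. Choose $\gamma>0$ and a Euclidean norm $|\cdot|$ on $E^u$ such that $(\mathcal Ay,y)\ge4\gamma|y|^2$ there.

By the exponential trichotomy theorem of [8], $e^{\tau\mathcal A}(1-\Pi)$ grows at most polynomially on $H^1$ for $\tau\ge0$. Conjugating by the isomorphism $\lambda-\mathcal A:H^1\to H^{-2}$, with $\lambda$ large, gives the same bound on $H^{-2}$. By interpolation,

$$\|e^{\tau\mathcal A}(1-\Pi)\|_{L^2\to L^2}\le Ce^{\gamma\tau}.\tag{3.4}$$

Take a real nonzero $y_1\in E^u$ and the initial data $U=\varphi+\delta Ly_1$, $V=\varphi-\delta Ly_1$, where $\delta\neq0$ is arbitrarily small. Then $w_x(0)=\delta\mathcal Ay_1$ is a nonzero element of $E^u$.

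Suppose that $|N(\tau)-N_*|\le\eta$, and that the solution stays within $H^2$ distance $\eta$ of the translates of $(\varphi,\varphi)$ for all $\tau\ge0$. We show that this is impossible for some $\eta>0$ independent of $\delta$.

The implicit function theorem gives a $C^1$ shift $X(\tau)$ with $\int U(x+X,\tau)\varphi'(x)\,dx=0$, such that the shifted solution is within $C\eta$ of $(\varphi,\varphi)$. Differentiating this condition gives $|X'-1|\le C\eta$. By (3.3), the function $y(x,\tau)=w_x(x+X,\tau)$ satisfies

$$y_\tau=\mathcal Ay-(\zeta y)_x,\qquad \zeta=(\alpha U^2-\beta V^2)(\cdot+X)-N_*\varphi^2-(X'-1),$$

where $\|\zeta\|_\infty+\|\zeta_x\|_{H^1}\le C\eta$. Hence

$$\|(\zeta y)_x\|_{L^2}\le C\eta\|y\|_{H^1},\qquad\Big|\frac{d}{d\tau}\langle Ly,y\rangle\Big|\le C\eta\|y\|_{H^1}^2 .\tag{3.5}$$

The second bound uses $\int y_x(\zeta y)_{xx}=\int\big(\tfrac32\zeta_xy_x^2+\zeta_{xx}yy_x\big)$.

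Let $M=|\Pi y|$, and suppose that $\|y\|_{H^1}\le KM$ on an interval $[0,\tau_1]$. If $\eta K$ is small, then on this interval

$$M'\ge(4\gamma-C\eta K)M\ge2\gamma M.$$

So $M(\tau')\le e^{-2\gamma(\tau-\tau')}M(\tau)$ for $\tau'\le\tau\le\tau_1$. Duhamel's formula, (3.4) and (3.5) give $\|(1-\Pi)y\|_{L^2}\le C\eta KM$. Integrating the second bound in (3.5), we obtain

$$\|y\|_{H^1}^2\le\langle Ly,y\rangle+N_*\|y\|_{L^2}^2\le C(1+\eta K^2+\eta^2K^2)M^2,$$

with $C$ independent of $K,\eta,\delta,\tau_1$.

Choose $K$ large and then $\eta$ small, so that the assumed bound holds strictly at $\tau=0$ and the right side above is at most $K^2M^2/4$. By continuity, $\|y\|_{H^1}\le KM$ for all $\tau\geq 0$. Then $M(\tau)\ge M(0)e^{2\gamma\tau}\to\infty$, which contradicts $\|y\|_{H^1}\le C\eta$. ∎

## 4 Conclusion

Conditions (1.2) characterize the coefficients for which (1.1) has a bounded travelling wave. For non-proportional coefficients, (1.4) lists every such wave. For proportional coefficients there are further periodic waves, and the solitary wave is spectrally stable exactly when $a\le2\sigma^3b$. It is orbitally unstable for every other coupling.

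We have not proved nonlinear stability in the range $a\le2\sigma^3b$. That question remains open, as do the full list of waves for proportional coefficients and the stability of the kinks and periodic waves.
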